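\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\Lm}{L^{\smile}}
\newcommand{\LM}{L^{\frown}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The convex hull of the graph of a random walk]{How long is the boundary of the convex hull of the graph of a random walk?}
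\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint limit law of the lengths of the convex minorant and the concave majorant of a one-dimensional random walk. For centered walks we give a necessary and sufficient condition for asymptotic normality. It is strictly weaker than attraction to the normal law, and the limiting correlation is an explicit universal constant, $-0.5935\ldots$. Joint limits are also obtained for all stable indices $\alpha\in(0,2)$. Finally, we determine the asymptotic variance of the perimeter of the convex hull under a second moment assumption alone. This identifies exactly the walks for which a conjecture of McRedmond and Wade holds.
\end{abstract}

\keywords{convex minorant, convex hull, perimeter, random walk}
\subjclass[2020]{Primary: 60F05, 60G50; Secondary: 60D05.}

\maketitle

\section{Introduction and main results}

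Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ non-degenerate real random variables, and put $S_0:=0$ and $S_n:=\xi_1+\dots+\xi_n$. Interpolate the points $(k,S_k)$, $0\le k\le n$, linearly, and write $\Lm_n$ and $\LM_n$ for the lengths of the convex minorant and the concave majorant of this path. Their sum $L_n:=\Lm_n+\LM_n$ is the perimeter of the convex hull of the points.

Alsmeyer, Kabluchko, Marynych and Vysotsky \cite[Thm.~1.1]{AKMV} proved that if $\E\xi=0$ and $\sigma^2:=\E\xi^2<\infty$, then $\Lm_n$, centered and divided by $\sqrt{\log n}$, converges in law to $\cN(0,3\sigma^4/4)$. They also found the limit of $\Lm_n$ for centered walks attracted to a stable law of index $\alpha\in(1,2)$. In both cases they left open the joint behavior of $(\Lm_n,\LM_n)$, and with it the behavior of $L_n$. We solve this problem and find the exact range of validity of the central limit theorem. The results come first, and related work is discussed in Remark~\ref{rem:history}.

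For $x>0$ put
\[
V(x):=\E\min(\xi^2,x^2),\qquad U(x):=\int_0^x\frac{V(t)^2}{t}\dd t .
\]
Let $k_0$ be the least integer exceeding $1/\P\{\xi\ne0\}$. For $k\ge k_0$, let $a_k$ be the unique positive solution of $kV(a_k)=a_k^2$, and let $b_k:=V(a_k)$. For $k<k_0$ put $b_k:=b_{k_0}$ and $a_k:=\sqrt{kb_k}$. Thus $(b_k)$ is nondecreasing and $a_k^2=kb_k$ for all $k$. Define
\[
A_n:=\frac12\sum_{k=1}^n\frac{b_k}{k},\qquad B_n^2:=\sum_{k=1}^n\frac{b_k^2}{k},\qquad h(t,s):=\sqrt{t^2+s^2}-t,
\]
and the constants
\[
\kappa:=\frac92-\frac{\pi^2}{3}-\log2-\sum_{k=2}^\infty\frac{\log(1-k^{-2})}{k^2}=0.6096\ldots,\qquad
\gamma:=\frac34-\frac\kappa2=0.4451\ldots .
\]
We write $u_n\simeq v_n$ if $u_n/v_n\to1$.

\begin{theorem}\label{thm:clt}
Suppose that $\E\xi=0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $V(x)^2=o(U(x))$ as $x\to\infty$.
\item[(ii)] As $n\to\infty$,
\[
\frac{1}{B_n}\big(\Lm_n-n-A_n,\ \LM_n-n-A_n\big)\ \tod\ \cN\left(0,\begin{pmatrix}3/4&-\gamma\\-\gamma&3/4\end{pmatrix}\right).
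\]
\item[(iii)] For at least one of the sequences $Z_n=\Lm_n,\LM_n,L_n$ there are constants $m_n\in\R$ and $d_n>0$ such that $(Z_n-m_n)/d_n\tod\cN(0,1)$.
\end{itemize}
If they hold, then $(L_n-2n-2A_n)/B_n\tod\cN(0,\kappa)$.
\end{theorem}

If $\sigma^2<\infty$, then (i) holds and $B_n^2\simeq\sigma^4\log n$. More generally, (i) holds on the whole domain of attraction of the normal law, where $V$ is slowly varying. It also holds for some laws that are attracted to no stable law. For example, let $\P\{\xi=\pm2^{i^2}\}=2^{i-2i^2-1}$ for $i\ge1$, with the remaining mass at $0$. For $2^{i^2}\le x\le2^{(i+1)^2}$, the order of $V(x)$ is $2^i$ and that of $U(x)$ is at least $i4^i$.

Next, let $\xi$ be attracted to a stable law of index $\alpha\in(0,2)$. Fix any constants $\mu_n$ such that
\begin{equation}\label{eq:fclt}
X_n(t):=\frac{S_{\lfloor nt\rfloor}-\lfloor nt\rfloor\mu_n}{a_n}\ \Longrightarrow\ \cS_\alpha(t)\quad\text{in }(D[0,1],J_1),
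\end{equation}
where $\cS_\alpha$ is a stable L\'evy process. Let $c^\smile$ and $c^\frown$ be the derivatives of the convex minorant and the concave majorant of $\cS_\alpha$ on $[0,1]$. Put $\phi_\eps(x):=h(1,\eps x)/h(1,\eps)$ for $0<\eps<\infty$, as well as $\phi_0(x):=x^2$ and $\phi_\infty(x):=|x|$.

\begin{theorem}\label{thm:stable}
In this setting $c^\smile,c^\frown\in L^2[0,1]$ a.s., and the following holds along any sequence $n\to\infty$.
\begin{itemize}
\item[(a)] If $n\mu_n/a_n\to m\in\R$ and $a_n/n\to\eps\in[0,\infty]$, then
\[
\frac{(\Lm_n-n,\ \LM_n-n)}{h(n,a_n)}\ \tod\ \left(\int_0^1\phi_\eps(m+c^\smile(t))\dd t,\ \int_0^1\phi_\eps(m+c^\frown(t))\dd t\right).
\]
\item[(b)] If $n|\mu_n|/a_n\to\infty$, then, with $r_n:=\sqrt{1+\mu_n^2}$,
\[
\frac{r_n}{a_n\mu_n}\big(\Lm_n-nr_n,\ \LM_n-nr_n\big)\ \tod\ \big(\cS_\alpha(1),\cS_\alpha(1)\big).
\]
\end{itemize}
\end{theorem}

Every sequence has a subsequence of type (a) or (b), so the theorem covers the entire domain of attraction, including $\alpha=1$. For centered walks with $\alpha\in(1,2)$ one takes $\mu_n=0$ and $m=\eps=0$.

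We turn to variances. Put
\[
\Lambda_n:=\sum_{k=1}^n\E\big(h(k,\xi)+h(n+1-k,\xi)\big)^2,\qquad T(x):=\E\big(\xi^2\min(|\xi|,x)\big).
\]

\begin{theorem}\label{thm:var}
Suppose that $\E\xi=0$ and $\sigma^2=\E\xi^2<\infty$. Then
\[
\Var L_n\ \simeq\ \kappa\sigma^4\log n+\Lambda_n\qquad\text{and}\qquad
\Var\Lm_n\ \simeq\ \frac{3\sigma^4}{4}\log n+\sum_{k=1}^n\E h(k,\xi)^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:conj}
Under the same assumptions, $\Var L_n$ is of exact order $\log n+T(n)$. The ratio $\Var L_n/\log n$ has a finite limit if and only if $T(n)/\log n$ has a finite limit $\beta$, and then
\[
\lim_{n\to\infty}\frac{\Var L_n}{\log n}=\kappa\sigma^4+\frac43\beta .
\]
In particular, $\Var L_n\simeq\kappa\sigma^4\log n$ if $\E|\xi|^3<\infty$.
\end{corollary}

\begin{remark}\label{rem:history}
For square-integrable planar walks with drift, Wade and Xu \cite{WX} proved a central limit theorem for the perimeter, except when the increments have no variance in the direction of the drift. Up to rotation and dilation, the excluded walks are our $(n,S_n)$ with $\E\xi=0$. For these, McRedmond and Wade \cite[Conj.~1.13]{MW} conjectured that $\Var L_n/\log n$ converges in $(0,\infty)$. The bound $\Var L_n=O(\log n)$ for $\E|\xi|^3<\infty$ is in \cite[Cor.~1.6]{AKMV}, where failure of the conjecture for heavier tails was anticipated. Corollary~\ref{cor:conj} settles the matter. If $\P\{|\xi|>x\}\simeq cx^{-p}$, the conjecture is false for $2<p<3$, it holds with limit $\kappa\sigma^4+4c$ for $p=3$, and it holds with limit $\kappa\sigma^4$ for $p>3$.

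Bang, Gonz\'alez C\'azares and Mijatovi\'c \cite{BGM} proved L\'evy process analogues of the results of \cite{AKMV}, jointly with further statistics of the same majorant. In both papers, joint limits of the two lengths are available only for $\alpha<1$, for non-zero mean and, through \cite[Rem.~1.7]{AKMV}, in the Cauchy case with $a_n/n\to c\in(0,\infty)$. Theorem~\ref{thm:stable} reproves those with $\alpha<2$ for random walks. It also identifies the limit for centered walks with $\alpha\in(1,2)$ as a functional of the stable path; the authors of \cite{BGM} remark that they know of no such interpretation. A forerunner of the one-sided central limit theorem, for empirical distribution functions, is due to Groeneboom and Pyke \cite{GP}.
\end{remark}

\section{Proofs explained}

\subsection{Connection with maxima of tilted walks}
For $x\in\R^n$ with partial sums $s_0=0,s_1,\dots,s_n$, let $\hat x:=(x_n,\dots,x_1)$, and let $x^{k,u}$ be $x$ with its $k$th entry replaced by $u$. For measurable $w:[0,\infty)\to[0,1]$ put
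\[
M(\lambda;x):=\max_{0\le j\le n}(s_j-\lambda j),\quad F_w(x):=\int_0^\infty w(\lambda)M(\lambda;x)\dd\lambda,\quad R_k(x):=\max_{j\le n}\frac{|s_j|}{j\vee k}.
\]
Let $f(u):=\sqrt{1+u^2}$ and $F:=F_{f''}$. If $c_k$ is the slope on $(k-1,k)$ of the concave majorant of $(s_j)$, then its length is $\LM(x)=\sum_kf(c_k)$. Moreover, $M(\lambda;x)=\sum_k(c_k-\lambda)^+$ and $M(\lambda;-\hat x)=\sum_k(-c_k-\lambda)^+$. Taylor's formula at $\mu\in\R$, with integral remainder, gives a version of Cauchy's perimeter formula:
\begin{equation}\label{eq:repmu}
\LM(x)=nf(\mu)+f'(\mu)(s_n-n\mu)+F_{w_+}(x-\mu)+F_{w_-}(\mu-\hat x),
\end{equation}
where $w_\pm(\lambda):=f''(\mu\pm\lambda)$ and $\mu$ is subtracted entrywise. A point reflection of the graph shows that $\Lm(x)=\LM(\hat x)$. Taking $\mu=0$ and $\bar\xi:=(\xi_1,\dots,\xi_n)$, we get
\begin{equation}\label{eq:rep}
\LM_n=n+F(\bar\xi)+F(-\hat\xi),\qquad\Lm_n=n+F(-\bar\xi)+F(\hat\xi),
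\end{equation}
where $\hat\xi:=(\xi_n,\dots,\xi_1)$.

\begin{lemma}\label{lem:path}
Let $x,y\in\R^n$.
\begin{itemize}
\item[(a)] $-\sum_ky_k^-R_k(x)\le F_w(x+y)-F_w(x)\le\sum_ky_k^+R_k(x+y)$.
\item[(b)] We have $F(x^{k,v})-F(x^{k,0})=\int_0^v\partial_k(u)\dd u$, where, with $s_j$ the partial sums of $x^{k,0}$,
\[
\partial_k(u):=\int_0^\infty f''(\lambda)\,\ind\Big\{u+\max_{j\ge k}(s_j-\lambda j)>\max_{j<k}(s_j-\lambda j)\Big\}\dd\lambda .
\]
Furthermore, $|\partial_k(u)-f'(u^+/k)|\le2R_k(x^{k,0})$ for all $u$.
\item[(c)] $R_k(y)\le k^{-1/2}\sum_j|y_j|/\sqrt j$. If $x$ has independent centered random entries, then $\E R_k(x)^2\le16\sum_j\E x_j^2/(j\vee k)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $j$ attains $M(\lambda;x+y)$, then $M(\lambda;x+y)-M(\lambda;x)\le\sum_{k\le j}y_k^+$. The maximum is nonnegative, so $j\ge k$ forces $\lambda\le R_k(x+y)$. Integration gives the upper bound, and the lower one follows by exchanging $x$ and $x+y$.

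(b) The identity holds because $M(\lambda;x^{k,u})$ is the larger of the two quantities compared in the indicator. Put $R:=R_k(x^{k,0})$. The maximum over $j<k$ lies in $[0,kR]$. The maximum over $j\ge k$ is at least $-k(R+\lambda)$, and at most $k(R-\lambda)$ if $\lambda\ge R$. So the indicator is $1$ for $\lambda<u/k-2R$ and $0$ for $\lambda>u^+/k+R$. Now use $0\le f''\le1$.

(c) The first claim follows from $j\vee k\ge\sqrt{jk}$. Summation by parts gives $R_k(x)\le2\max_i|\sum_{j\le i}x_j/(j\vee k)|$, and Doob's inequality yields the second.
\end{proof}

\subsection{Explanation of the proofs}
The proofs in \cite{AKMV} describe the faces of one side of the hull by the cycles of a uniform permutation. This gives no access to the other side, and we use it only to identify $A_n$ and the constant $3/4$. For the rest we apply martingale differences to \eqref{eq:rep}, as Wade and Xu \cite{WX} did with Cauchy's formula in the non-degenerate case.

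By Lemma~\ref{lem:path}(b), the effect of $\xi_k$ on $F(\bar\xi)$ is $h(k,\xi_k^+)$ plus a term of order $|\xi_k|a_k/k$. The first part is the source of $\Lambda_n$. The second, averaged over the future, is nearly $\xi_ka_k/k$ times a functional $\Psi$ of the rescaled past. To define $\Psi$, let $x$ be a c\`adl\`ag function on $[0,1]$ with $x(0)=0$ and supremum norm $\|x\|$, and put
\[
D_\theta(x):=\sup_{t\le1}(x(t)-\theta t)-(x(1)-\theta),\qquad\Psi(x):=\int_0^\infty e^{-2\theta D_\theta(x)}\dd\theta .
\]
Since $D_\theta(x)\ge(\theta-\|x\|)^+$, we have $\Psi(x)\le1+\|x\|$, and $\Psi$ is Lipschitz on bounded sets. Averaging over the logarithm of time leads to the covariance matrix
\[
\Gamma:=\begin{pmatrix}\E\Psi(W)^2&-\E\Psi(W)\Psi(-W)\\-\E\Psi(W)\Psi(-W)&\E\Psi(W)^2\end{pmatrix},
\]
where $W$ is a standard Brownian motion. The two ends of the walk contribute independently, which doubles $\Gamma$. Condition (i) says that the walk looks Brownian on most scales. If it fails, then $r$ large jumps, whose probability is roughly $1/r!$, move the lengths by a multiple of $r$ times the size of their fluctuations. This is incompatible with Gaussian tails.

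\section{Proofs}

Below, $c$ and $C$ are positive constants which may depend on the law of $\xi$ and may change from line to line.

\subsection{Truncation}
In this subsection $\E\xi=0$. For $z\in(a_n,\infty]$ put
\[
\tau_k^z:=\E\big(|\xi|\ind_{\{a_k<|\xi|<z\}}\big),\qquad\Theta_n^z:=\sum_{k=1}^n\frac{\tau_k^z}{\sqrt k},\qquad\rho_{n,k}:=\sum_{j=1}^n\frac{|b_j-b_k|}{(j\vee k)^2}.
\]
For any positive nondecreasing sequence $(b_k)$ we have
\begin{equation}\label{eq:rho}
\sum_{k=1}^n\rho_{n,k}=2\sum_{i=2}^n(b_i-b_{i-1})(i-1)\sum_{k=i}^n\frac1{k^2}\le2b_n,\qquad\sum_{j=1}^n\frac{b_j}{(j\vee k)^2}\le\frac{2b_k}{k}+\rho_{n,k}.
\end{equation}

\begin{lemma}\label{lem:seq}
We have $B_n^2=2U(a_n)+O(b_n^2)$ and $\Theta_n^z\le C\sqrt{b_n}+2\sqrt n\,\tau_n^z$. Under \textup{(i)}, $b_n=o(B_n)$, the sequence $(B_n)$ is slowly varying, and $\Theta_n^\infty=o(\sqrt{B_n})$.
\end{lemma}

\begin{proof}
For $k>k_0$, the integral
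\[
\int_{a_{k-1}}^{a_k}V(x)^2\dd\log\frac{x^2}{V(x)}=2\big(U(a_k)-U(a_{k-1})\big)-\tfrac12(b_k^2-b_{k-1}^2)
\]
lies between $b_{k-1}^2/k$ and $b_k^2/(k-1)$, as does $b_k^2/k$. The gaps between these bounds sum to $O(b_n^2)$, which gives the first claim.

At most $k_0+x^2/V(x)$ indices $k$ satisfy $a_k<x$. Put $\ell(x):=\E\xi^2\ind_{\{|\xi|\le x\}}\le V(x)$. Splitting according to whether $|\xi|\le a_n$, we obtain
\[
\Theta_n^z\le2\sqrt{k_0}\,\E|\xi|+2\int_{(0,a_n]}\frac{\mathrm d\ell(x)}{\sqrt{\ell(x)}}+2\sqrt n\,\tau_n^z\le C+4\sqrt{b_n}+2\sqrt n\,\tau_n^z .
\]

Under (i), the first claim gives $b_n=o(B_n)$. Hence $B_{2n}^2-B_n^2\le b_{2n}^2=o(B_{2n}^2)$, so the increasing sequence $(B_n)$ is slowly varying. Since $\P\{|\xi|>a_m\}\le1/m$ for $m\ge k_0$, summation by parts and Karamata's theorem give
\[
\tau_n^\infty\le\sum_{m>n}\frac{a_m}{m(m-1)}\le2\sum_{m>n}\frac{\sqrt{b_m}}{m^{3/2}}=o\big(\sqrt{B_n/n}\big).\qedhere
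\]
\end{proof}

\begin{lemma}\label{lem:trunc}
For $k\le n$, let $\eta_k$ and $\zeta_k$ be the centered versions of $\xi_k\ind_{\{|\xi_k|\le a_k\}}$ and $\xi_k\ind_{\{|\xi_k|<z\}}$. Then, uniformly in $n$, $w$ and $z>a_n$,
\[
\Var F_w(\pm\eta)\le C(B_n^2+b_n^2),\qquad F_w(\pm\zeta)-F_w(\pm\eta)=O_P\big((\Theta_n^z)^2+\sqrt{b_n}\,\Theta_n^z\big).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the plus sign. We have $|\eta_k|\le2a_k$ and $\E\eta_k^2\le b_k$. Thus $R_k(\eta)\le R_k':=R_k(\eta^{k,0})+2a_k/k$, and $R_k'$ is independent of $\xi_k$. By Lemma~\ref{lem:path}(a), $|F_w(\eta)-F_w(\eta^{k,0})|\le|\eta_k|R_k'$. The Efron--Stein inequality, Lemma~\ref{lem:path}(c) and \eqref{eq:rho} now give
\[
\Var F_w(\eta)\le\sum_kb_k\E(R_k')^2\le C\sum_kb_k(b_k/k+\rho_{n,k})\le C(B_n^2+b_n^2).
\]
For $y:=\zeta-\eta$, Lemma~\ref{lem:path} gives
\[
|F_w(\zeta)-F_w(\eta)|\le\sum_k|y_k|R_k'+\Big(\sum_k\frac{|y_k|}{\sqrt k}\Big)^2.
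\]
It remains to use $\E|y_k|\le2\tau_k^z$ and $\E R_k'\le C\sqrt{b_n/k}$.
\end{proof}

\subsection{A martingale approximation}
The next result will be applied to both truncated and untruncated increments, so it has its own hypotheses.

\begin{proposition}\label{prop:mart}
Let $(b_k)$ be any positive nondecreasing sequence. Put $a_k:=\sqrt{kb_k}$, $\omega_k:=b_k^2/k$ and $B_n^2:=\sum_{k\le n}\omega_k$. Let $\eta_1,\eta_2,\ldots$ be independent and centered with $v_k:=\E\eta_k^2\le b_k$, and put $e_k:=b_k-v_k+\E\eta_k^2\min(1,|\eta_k|/a_k)$. Suppose that
\begin{equation}\label{eq:hyp}
b_n=o(B_n)\qquad\text{and}\qquad\sum_{k\le n}b_ke_k/k=o(B_n^2).
\end{equation}
For $t\in[0,1]$ let $W_k(t):=a_k^{-1}\sum_{j\le kt,\,j<k}\eta_j$, and define
\[
H_k^\pm:=\pm\frac{a_k}{k}\Psi(\pm W_k),\qquad N_n^\pm:=\sum_{k\le n/2}\eta_kH_k^\pm .
\]
Then, with $\eta=(\eta_1,\dots,\eta_n)$,
\begin{equation}\label{eq:approx}
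\Var\Big(F(\pm\eta)-\sum_{k\le n}h\big(k,(\pm\eta_k)^+\big)-N_n^\pm\Big)=o(B_n^2).
\end{equation}
Moreover, $(N_n^+,N_n^-)/B_n\tod\cN(0,\Gamma)$, with convergence of covariance matrices.
\end{proposition}

\begin{proof}
As before, $(B_n)$ is slowly varying, so $a_k/k\to0$. Let $\cF_k:=\sigma(\eta_1,\dots,\eta_k)$. By Doob's inequality $\E\|W_k\|^2\le4$, so $\E(H_k^\pm)^2\le Cb_k/k$.

\emph{Step 1: most scales are Brownian.} For $k\le n$ put
\[
\delta_{n,k}:=\frac1k+\frac kn+\frac{e_k}{b_k}+\frac{k}{b_k}\sum_{j=1}^n\frac{|b_j-b_k|+e_j}{(j\vee k)^2}.
\]
By \eqref{eq:rho}, \eqref{eq:hyp} and $e_j\le b_j$,
\begin{equation}\label{eq:delta}
\sum_{k\le n}\omega_k\delta_{n,k}\le C+Cb_n^2+3\sum_{k\le n}\frac{b_ke_k}{k}=o(B_n^2).
\end{equation}
Call a sequence of pairs $(n,k)$ \emph{good} if $\delta_{n,k}\to0$ along it. We shall use the following averaging principle: if $|u_{n,k}|\le C(1+\delta_{n,k})$ and $u_{n,k}\to u$ along all good sequences, then
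\begin{equation}\label{eq:avg}
B_n^{-2}\sum_{k\le n}\omega_ku_{n,k}\to u .
\end{equation}
Indeed, $|u_{n,k}-u|\le\eps+C_\eps\delta_{n,k}$ for every $\eps>0$. The sum may also be restricted to $k\le n/2$.

Fix a good sequence. For every fixed integer $K$ we have $\sum_{j\le Kk}(|b_j-b_k|+e_j)=o(a_k^2)$. By monotonicity this implies $b_{Kk}\simeq b_k$. It follows that $\sum_{j\le tk}v_j\simeq ta_k^2$ for every $t>0$, and that the Lindeberg condition holds for $(\eta_j/a_k)_{j\le Kk}$. Hence the invariance principle holds on $[0,K]$, and in particular $W_k\Rightarrow W$. As $\E W_k(1)^2\to1$, the variables $W_k(1)^2$ are uniformly integrable. So are the $\|W_k\|^2$, by Doob's inequality for $(|W_k(t)|-K)^+$.

Put $S_j':=\eta_{k+1}+\dots+\eta_{k+j}$. Lemma~\ref{lem:path}(c) gives
\begin{equation}\label{eq:tail}
\P\Big\{\frac{|S_j'|}{a_k}\ge\theta\,\frac{j\vee Kk}{k}\text{ for some }j\le n-k\Big\}\le\frac{C}{\theta^2}\Big(\frac1K+\delta_{n,k}\Big).
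\end{equation}
Consequently, for $\theta>0$, the variable $\max_{0\le j\le n-k}(S_j'/a_k-\theta j/k)$ converges in law to $\sup_{t\ge0}(W(t)-\theta t)$, which is exponential with rate $2\theta$. Its tail function $G_\theta(u)$ therefore tends to $e^{-2\theta u^+}$ uniformly in $u\in\R$. Also, \eqref{eq:tail} with $K=1$ yields $G_\theta(\theta/2)\le C\theta^{-2}$.

\emph{Step 2: proof of \eqref{eq:approx}.} We treat the plus sign. Let $\Delta_k$ be the martingale differences of $F(\eta)-\sum_jh(j,\eta_j^+)$ with respect to $(\cF_k)$, and put
\[
g_k(u):=\E(\partial_k(u)\mid\cF_{k-1})-f'(u^+/k)-H_k^+ .
\]
Note that $h(k,v^+)=\int_0^vf'(u^+/k)\dd u$. By Lemma~\ref{lem:path}(b), $\Delta_k-\eta_kH_k^+$ equals $\int_0^{\eta_k}g_k(u)\dd u$ minus its conditional mean given $\cF_{k-1}$. Lemma~\ref{lem:path}(b),(c) and \eqref{eq:rho} also show that
\[
\E\sup_ug_k(u)^2\le C(b_k/k)(1+\delta_{n,k}).
\]
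Since $\eta_k$ is independent of $g_k$, the numbers $u_{n,k}:=\E(\Delta_k-\eta_kH_k^+)^2/\omega_k$ are at most $C(1+\delta_{n,k})$.

Now take a good sequence and let $\eps:=\sqrt{\delta_{n,k}}$. Then $\E\eta_k^2\ind_{\{|\eta_k|>\eps a_k\}}\le e_k/\eps\le\eps b_k$, whence
\[
u_{n,k}\le C\eps+\E\sup_{|u|\le\eps a_k}\Big(\frac{k}{a_k}g_k(u)\Big)^2 .
\]
The substitution $\lambda=\theta a_k/k$ in the definition of $\partial_k$ gives the identity
\[
\frac{k}{a_k}\E(\partial_k(u)\mid\cF_{k-1})=\int_0^\infty f''(\theta a_k/k)\,G_\theta\big(D_\theta(W_k)-u/a_k\big)\dd\theta .
\]
For $|u|\le a_k$ and $\theta\ge2\|W_k\|+2$, the integrand is at most $G_\theta(\theta/2)\le C\theta^{-2}$. So the integral is bounded by $C(1+\|W_k\|)$. By dominated convergence, its difference from $\Psi(W_k)$ tends to zero uniformly on $\{|u|\le\eps a_k,\ \|W_k\|\le K\}$, for every $K$. Moreover, $(k/a_k)f'(u^+/k)\le\eps$ for these $u$. Uniform integrability of $\|W_k\|^2$ now gives $u_{n,k}\to0$.

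By \eqref{eq:avg}, $\sum_k\E(\Delta_k-\eta_kH_k^+)^2=o(B_n^2)$. Together with orthogonality and $\sum_{n/2<k\le n}\E(\eta_kH_k^+)^2\le Cb_n^2$, this proves \eqref{eq:approx}.

\emph{Step 3: the central limit theorem.} Let $\Phi(x)$ be one of $\Psi(x)^2$, $\Psi(-x)^2$ and $\Psi(x)\Psi(-x)$. We claim that
\begin{equation}\label{eq:lln}
B_n^{-2}\sum_{k\le n/2}\omega_k\Phi(W_k)\to\E\Phi(W)\quad\text{in }L^1 .
\end{equation}
Put $\chi(x):=\min(1,(K+1-\|x\|)^+)$ and split $\Phi=\Phi\chi+\Phi(1-\chi)$. By Step~1 and \eqref{eq:avg}, the expectations in \eqref{eq:lln} converge to the right limit for each of the two parts. For the second part this limit is small when $K$ is large.

The first part $\Phi_1:=\Phi\chi$ is bounded and Lipschitz, and we argue as in the proof of the almost sure central limit theorem in \cite{LP}. For $j\le k$, replacing $\eta_1,\dots,\eta_{j-1}$ by zeros makes $W_k$ independent of $W_j$. It changes $W_k$ by at most $2a_j/a_k\le2\sqrt{j/k}$ in expected norm. Thus $|\Cov(\Phi_1(W_j),\Phi_1(W_k))|\le C_K\sqrt{j/k}$, and
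\[
\Var\sum_{k\le n/2}\omega_k\Phi_1(W_k)\le C_Kb_n^2B_n^2=o(B_n^4).
\]
This proves \eqref{eq:lln}.

By \eqref{eq:delta}, $\sum_{k\le n}\omega_k(1-v_k/b_k)=o(B_n^2)$. Hence \eqref{eq:lln} shows that the predictable covariation of $(N_n^+,N_n^-)/B_n$ tends to $\Gamma$ in $L^1$. On the event $\{|\eta_k|\le a_k,\ \|W_k\|\le K+1\}$ we have $|\eta_kH_k^\pm|\le(K+2)b_n=o(B_n)$. The complementary events contribute at most
\[
\sum_{k\le n}\omega_k\Big(Ce_k/b_k+\E\Psi(\pm W_k)^2(1-\chi(W_k))\Big)
\]
to $\sum_k\E(\eta_kH_k^\pm)^2$. Divided by $B_n^2$, this vanishes as $n\to\infty$ and then $K\to\infty$. So the Lindeberg condition holds, and the martingale central limit theorem \cite[Cor.~3.1]{HH} completes the proof.
\end{proof}

\begin{lemma}\label{lem:const}
We have $2\E\Psi(W)\Psi(-W)=\gamma$.
\end{lemma}

\begin{proof}
Let $M^\pm(\theta):=\sup_{t\ge0}(\pm W(t)-\theta t)$ and
\[
D_t^\pm(\theta):=\max_{s\le t}(\pm W(s)-\theta s)-(\pm W(t)-\theta t).
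\]
The conditional mean of $M^\pm(\theta)$ given the path up to time $t$ is $\max_{s\le t}(\pm W(s)-\theta s)+e^{-2\theta D_t^\pm(\theta)}/(2\theta)$. By It\^o's formula,
\[
M^\pm(\theta)=\frac1{2\theta}\pm\int_0^\infty e^{-2\theta D_t^\pm(\theta)}\dd W(t).
\]
Put $Q(u,v):=\E e^{-2uD_u(W)-2vD_v(-W)}$. Brownian scaling gives $\Cov(M^+(1),M^-(b))=-\int_0^\infty Q(\sqrt t,b\sqrt t)\dd t$. Therefore
\begin{equation}\label{eq:covint}
-\int_0^\infty\Cov(M^+(1),M^-(b))\dd b=2\int_0^\infty\!\!\int_0^\infty Q(u,v)\dd u\dd v=2\E\Psi(W)\Psi(-W).
\end{equation}

Put $p_k:=k+(k-1)b$ and $q_k:=k-1+kb$. Doob's formula for the probability that $W$ stays between two lines (\cite[(4.3)]{Doob}, see also \cite[Sec.~2]{YD}), combined with inclusion--exclusion, states that for $x,y>0$,
\begin{align*}
\P\{M^+(1)>x,\,M^-(b)>y\}&=\sum_{k\ge1}\Big(e^{-2k(p_kx+p_{k+1}y)}+e^{-2k(q_{k+1}x+q_ky)}\Big)\\
&\quad-\sum_{k\ge2}\Big(e^{-2p_k(kx+(k-1)y)}+e^{-2q_k((k-1)x+ky)}\Big).
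\end{align*}
Integrate over $x,y>0$ and subtract the product of the means, which is $1/(4b)$. This yields
\begin{align*}
4\Cov(M^+(1),M^-(b))&=\frac1{2+b}-\frac2{1+2b}+\sum_{k\ge2}\frac1{k^2}\Big(\frac1{p_kp_{k+1}}+\frac1{q_kq_{k+1}}\Big)\\
&\quad-\sum_{k\ge2}\frac1{k(k-1)}\Big(\frac1{p_k^2}+\frac1{q_k^2}\Big).
\end{align*}
Over $b\in(0,\infty)$, the first two terms together integrate to $-2\log2$. For $k\ge2$, each of $1/(p_kp_{k+1})$ and $1/(q_kq_{k+1})$ integrates to $-\log(1-k^{-2})$, and each of $p_k^{-2}$ and $q_k^{-2}$ integrates to $1/(k(k-1))$. Since $\sum_{k\ge2}k^{-2}(k-1)^{-2}=\pi^2/3-3$, the left-hand side of \eqref{eq:covint} equals
\[
\frac12\Big(\log2+\frac{\pi^2}3-3+\sum_{k\ge2}\frac{\log(1-k^{-2})}{k^2}\Big)=\gamma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
Clearly, (ii) implies (iii) and the statement about $L_n$.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
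Take $\eta$ from Lemma~\ref{lem:trunc}, and write $\tau_k:=\tau_k^\infty$ and $\Theta_n:=\Theta_n^\infty$. For $k\ge k_0$ we have $0\le b_k-v_k\le a_k\tau_k+\tau_k^2\le Ca_k\tau_k$. By Lemma~\ref{lem:seq},
\begin{equation}\label{eq:bv}
\sum_{k\le n}\frac{b_k-v_k}{k}\le C+C\sqrt{b_n}\,\Theta_n=o(B_n).
\end{equation}
Since $\sum_{k\ge m}1/(ka_k)\le3/a_m$, we also have
\[
\sum_{k\le n}\frac{\E|\eta_k|^3}{ka_k}\le8\,\E\Big(|\xi|^3\sum_{k\le n:\,a_k\ge|\xi|}\frac1{ka_k}\Big)\le24b_n .
\]
These two bounds imply \eqref{eq:hyp}. The second also gives
\[
\Var\sum_{k\le n}h(k,(\pm\eta_k)^+)\le\sum_{k\le n}\frac{\E\eta_k^4}{4k^2}\le Cb_n^2.
\]
By Lemma~\ref{lem:trunc} with $z=\infty$ and Proposition~\ref{prop:mart}, there are constants $m_n^\pm$ such that
\[
F(\pm\bar\xi)=m_n^\pm+N_n^\pm+o_P(B_n).
\]
The same holds for $\hat\xi$, with a copy $(\hat N_n^+,\hat N_n^-)$ of $(N_n^+,N_n^-)$. The two pairs depend on disjoint halves of the increments, so they are independent. With $m_n:=n+m_n^++m_n^-$, formula \eqref{eq:rep} gives
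\begin{equation}\label{eq:preclt}
B_n^{-1}(\Lm_n-m_n,\LM_n-m_n)\tod\cN(0,2\Gamma).
\end{equation}
The off-diagonal entry of $2\Gamma$ is $-\gamma$ by Lemma~\ref{lem:const}. The diagonal entry does not depend on the law of $\xi$, so it is $3/4$ by the finite variance theorem \cite[Thm.~1.1]{AKMV}.

It remains to identify $m_n$. Let $K_{n,j}$ be the number of cycles of length $j$ in a uniform permutation of $n$ elements. Let $S_{i,j}$ be independent copies of $S_j$, independent of the permutation. For every increment law,
\[
\Lm_n-n\ \overset{d}{=}\ \sum_{j=1}^n\sum_{i=1}^{K_{n,j}}h(j,S_{i,j});
\]
see \cite[Sec.~2.1]{AKMV}, which builds on \cite{APRU}. Moreover, $\E K_{n,j}=1/j$ and $\E K_{n,j}(K_{n,k}-\ind_{\{j=k\}})\le1/(jk)$ by \cite[Lemma~1.1]{ABT}.

Truncate each increment of $S_{i,j}$ at $a_j$ and center it. This writes $S_{i,j}=S'_{i,j}+S''_{i,j}$, where $S'_{i,j}$ is a sum of $j$ independent copies of $\eta_j$. We have
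\[
\E(S'_{i,j})^4\le Ca_j^4,\qquad\E|S''_{i,j}|\le2j\tau_j,\qquad\E|S'_{i,j}S''_{i,j}|\le6ja_j\tau_j.
\]
Let $Y_n$ be the double sum with $S'_{i,j}$ in place of $S_{i,j}$. It differs from the original sum by at most
\[
\sum_{j,i}\frac{|S'_{i,j}S''_{i,j}|}{j}+\Big(\sum_{j,i}\frac{|S''_{i,j}|}{\sqrt j}\Big)^2=O_P\big(\sqrt{b_n}\,\Theta_n+\Theta_n^2\big)=o_P(B_n).
\]
The moment formulae for $K_{n,j}$ give $\Var Y_n\le\sum_j\E h(j,S'_{1,j})^2/j\le CB_n^2$. From $0\le s^2/(2j)-h(j,s)\le s^4/(8j^3)$ and \eqref{eq:bv} we get
\[
\E Y_n=\sum_{j\le n}\frac{v_j}{2j}+O\Big(\sum_{j\le n}\frac{b_j^2}{j^2}\Big)=A_n+o(B_n).
\]
By \eqref{eq:preclt}, $(Y_n+n-m_n)/B_n$ converges to a centered normal law. Its variances are bounded, so its means tend to zero. Hence $m_n=n+A_n+o(B_n)$.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
Suppose that (iii) holds and (i) fails.

\emph{Step 1: a scale with large jumps.} Put $q(t):=t^2\P\{|\xi|\ge t\}$, so that $q(x)\le V(x)=2\int_0^xq(t)\dd t/t$. There are $c_0>0$ and arbitrarily large $y$ with $V(y)^2\ge c_0U(y)$. Let $K:=e^{4/c_0}$. Since $U(y)\ge V(y/K)^2\log K$, we have $V(y/K)\le V(y)/2$. So some $z_0\in[y/K,y]$ satisfies $q(z_0)\ge V(y)/(4\log K)$, and therefore $V(z_0)+\sqrt{U(z_0)}\le Cq(z_0)$.

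The function $q(t)/t$ is upper semicontinuous and vanishes at infinity. Let $z$ maximize it on $[z_0,\infty)$. Then $V(t)\le Cq(z)t/z$ on $[z_0,z]$, and we obtain
\[
V(z)+\sqrt{U(z)}\le Cq(z),\qquad\P\{|\xi|\ge2z\}\le\tfrac12\P\{|\xi|\ge z\}.
\]
From now on $z\to\infty$ along such points, and $n:=\lfloor z^2/(2V(z))\rfloor\to\infty$. Then $a_n<z$, $z=o(n)$ and $c\le n\P\{|\xi|\ge z\}\le1/2$. After passing to a subsequence and possibly replacing $\xi$ by $-\xi$, we may assume that $\P\{z\le\xi<2z\}\ge c/n$. Put
\[
\mu:=\E\xi\ind_{\{|\xi|<z\}}\to0,\qquad d:=z^2/n+|\mu|z .
\]
We may also assume that $n|\mu|/z$ is either bounded or tends to infinity.

\emph{Step 2: $d_n=O(d)$.} We have $b_n\le V(z)\le z^2/n$ and $\tau_n^z\le z\P\{|\xi|>a_n\}\le z/n$. Lemma~\ref{lem:seq} gives $B_n+(\Theta_n^z)^2\le Cz^2/n$. Apply \eqref{eq:repmu} to the increments $\xi_k\ind_{\{|\xi_k|<z\}}$. The linear term has standard deviation at most $|\mu|z$. By Lemma~\ref{lem:trunc}, the last two terms are within $O_P(z^2/n)$ of constants. The same applies to the reversed increments. The event $E_0:=\{\max_{k\le n}|\xi_k|<z\}$ has probability at least $1/2$. Hence $Z_n$ lies in a deterministic interval of length $Cd$ with probability at least $1/4$, and (iii) forces $d_n=O(d)$.

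\emph{Step 3: planting $r$ jumps.} Let $I:=\{k:n/3\le k\le n+1-n/3\}$. Let $E_r$ be the event that exactly $r$ of $\xi_1,\dots,\xi_n$ have modulus at least $z$, that these lie in $[z,2z)$, and that their indices belong to $I$. For fixed $r$ and large $z$ we have $\P(E_r)\ge c^r/r!$, with $c$ independent of $r$.

Let $x$ have the law of $\bar\xi$ given $E_0$. Replace $r$ uniformly chosen entries with indices in $I$ by independent copies of $\xi$ conditioned to lie in $[z,2z)$. The resulting vector $x+y$ has the law of $\bar\xi$ given $E_r$. The entries of $x$ are i.i.d.\ and tight, with mean $\mu+O(1/n)$ and variance at most $z^2/n$. By Kolmogorov's inequality, the following holds with probability at least $1/2$ for large $z$: all partial sums of $x-\mu$ and $\hat x-\mu$ are at most $6z$ in modulus, and the $r$ planted entries of $y$ lie in $[z/2,3z]$. On this event put $Y:=\sum_ky_k\in[rz/2,3rz]$. By \eqref{eq:repmu},
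\[
\LM(x+y)-\LM(x)=f'(\mu)Y+\Delta_++\Delta_-,
\]
where $\Delta_\pm$ is the change of the term $F_{w_\pm}$. Lemma~\ref{lem:path}(a) gives
\[
0\le\Delta_+\le Y(18z+3Y)/n,\qquad-18zY/n\le\Delta_-\le0 .
\]
Also $M(\lambda;x+y-\mu)-M(\lambda;x-\mu)\ge(Y-12z-\lambda n)^+$, and $w_+\ge1/2$ on $[0,Y/n]$ for large $z$. So $\Delta_+\ge((Y-12z)^+)^2/(4n)$.

If $n|\mu|/z\to\infty$, the change of $\LM$ is therefore $(1+o(1))\mu Y$. If $n|\mu|/z$ is bounded, the change is at least $Y^2/(8n)$, provided $r$ is large. By reversal, the same statements hold for $\Lm$. In either case, for each large $r$ and all large $z$, the two lengths change in the same direction by at least $rd/4$. Consequently,
\[
\frac12\le\Big(\frac1{\P(E_0)}+\frac1{\P(E_r)}\Big)\P\{|Z_n-m_n|\ge rd/8\}.
\]
Letting $z\to\infty$ and using Step~2, we obtain $1/2\le(2+r!\,C^r)\,\P\{|\cN(0,1)|\ge cr\}$. This is false for large $r$.
\end{proof}

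\subsection{Proof of Theorem~\ref{thm:var} and Corollary~\ref{cor:conj}}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Proposition~\ref{prop:mart} applies with $\eta_k=\xi_k$ and $b_k=\sigma^2$, because $e_k\to0$. By \eqref{eq:rep} and \eqref{eq:approx}, $L_n=N+J$ up to a term of variance $o(\log n)$, where
\[
N:=N_n^++N_n^-+\hat N_n^++\hat N_n^-,\quad J:=\sum_{k\le n}\psi_k(\xi_k),\quad\psi_k(x):=h(k,x)+h(n+1-k,x).
\]
The value of $\Gamma$ found above gives $\Var N\simeq\kappa\sigma^4\log n$. Since $\psi_k(x)\le x^2/\min(k,n+1-k)$, we have $\Var J=\Lambda_n+O(1)$. By independence and the martingale property,
\[
\Cov(N_n^\pm,J)=\sum_{k\le n/2}\E H_k^\pm\cdot\E\xi\psi_k(\xi).
\]
Here $|\E H_k^\pm|\le C/\sqrt k$. With $\eps_K^2:=\E\xi^2\ind_{\{|\xi|>K\}}$ we also have $|\E\xi\psi_k(\xi)|\le K\sigma^2/k+\eps_K(\E\psi_k(\xi)^2)^{1/2}$. The Cauchy--Schwarz inequality and symmetry under reversal yield
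\[
|\Cov(N,J)|\le CK+C\eps_K\sqrt{\Lambda_n\log n}.
\]
As $K$ is arbitrary, this covariance is $o(\log n+\Lambda_n)$, and the first claim follows.

For $\Lm_n$, use the same argument with $N=N_n^-+\hat N_n^+$ and $\psi_k(x)=h(k,x^-)+h(n+1-k,x^+)$. In this case $\sum_k\E\psi_k(\xi)^2=\sum_k\E h(k,\xi)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Write $\Lambda_n=\E\ell_n(|\xi|)$ with $\ell_n(x):=\sum_{k\le n}(h(k,x)+h(n+1-k,x))^2$. For $x>0$, $h(k,x)$ is of exact order $\min(x,x^2/k)$. So $\ell_n(x)\le Cx^2\min(x,n)$, with a matching lower bound for $x\ge1$. Thus $1+\Lambda_n$ and $1+T(n)$ are of the same order, which proves the first claim.

Let $x\to\infty$ and $n/x\to\infty$. The cross terms in $\ell_n(x)$ sum to $O(x^4n^{-1}\log(n/x))=o(x^3)$, so
\[
\frac{\ell_n(x)}{x^3}\to2\int_0^\infty h(t,1)^2\dd t=\frac43 .
\]
Given $\eps>0$, choose an integer $K\ge2$ such that $|\ell_n(x)-\frac43x^3|\le\eps x^3$ for $K\le x\le2n/K$. From $T(x)=\int_0^x\E\xi^2\ind_{\{|\xi|>t\}}\dd t$ we get $n\E\xi^2\ind_{\{|\xi|>2n/K\}}\le K(T(n)-T(n/K))$. Therefore
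\begin{equation}\label{eq:taub}
|\Lambda_n-\tfrac43T(n)|\le\eps T(n)+C_\eps\big(1+T(n)-T(n/K)\big).
\end{equation}
If $T(n)/\log n\to\beta<\infty$, this gives $\Lambda_n/\log n\to4\beta/3$.

Conversely, let $\Lambda_n/\log n\to\lambda<\infty$, so that $T(n)=O(\log n)$. Put $m:=\lfloor\sqrt{\log n}\rfloor$. By the pigeonhole principle, one of the numbers $n'=nK^i$, $1\le i\le m$, satisfies $T(n')-T(n'/K)\le T(nK^m)/m=o(\log n)$. Since $T(n)\le T(n')$ and $\log n'\simeq\log n$, \eqref{eq:taub} yields
\[
(\tfrac43-\eps)\limsup_{n\to\infty}\frac{T(n)}{\log n}\le\lambda.
\]
The same argument with $n'=\lfloor nK^{-m}\rfloor K^i\le n$ gives $(\frac43+\eps)\liminf_nT(n)/\log n\ge\lambda$. Hence $T(n)/\log n\to3\lambda/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
Let $c_n^\smile$ and $c_n^\frown$ be the derivatives of the convex minorant and the concave majorant of the linear interpolation of $(X_n(k/n))_{0\le k\le n}$. We first prove that
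\begin{equation}\label{eq:L2}
(c_n^\smile,c_n^\frown)\Longrightarrow(c^\smile,c^\frown)\quad\text{in }L^2[0,1]\times L^2[0,1].
\end{equation}
Fix $p\in(\max(1,\alpha),2)$ and $\varrho\in(1/2,1/p)$. For large $K$, with probability close to $1$ uniformly in large $n$, no $|\xi_k|$ with $k\le n$ exceeds $Ka_n$. Let $\xi_k':=\xi_k\ind_{\{|\xi_k|\le Ka_n\}}$. Karamata's theorem gives $\E|\xi_1'|^p\le C_Ka_n^p/n$. Truncated means are admissible centerings in \eqref{eq:fclt}, so $|\E\xi_1'-\mu_n|\le C_Ka_n/n$. By the inequalities of Doob and von Bahr--Esseen,
\[
\E\max_{k\le j}\Big|\frac1{a_n}\sum_{i\le k}(\xi_i'-\mu_n)\Big|^p\le C_K\frac jn,\qquad j\le n.
\]
Summing over dyadic blocks and using $\varrho p<1$, we see that $\max_{1\le k\le n}(k/n)^{-\varrho}|X_n(k/n)|$ is tight. The same is true for the reversed walk. Since $t\mapsto t^\varrho$ is concave, there are tight random variables $\Xi_n$ with
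\begin{equation}\label{eq:dom}
|c_n^\smile(t)|+|c_n^\frown(t)|\le\Xi_n\min(t,1-t)^{\varrho-1},\qquad0<t<1.
\end{equation}

Realize \eqref{eq:fclt} almost surely. Then, for every $\theta\in\R$,
\[
\int_0^1(c_n^\frown-\theta)^+\dd t=\max_{k\le n}\big(X_n(k/n)-\theta k/n\big)\to\sup_{t\le1}(\cS_\alpha(t)-\theta t)=\int_0^1(c^\frown-\theta)^+\dd t .
\]
Hence the laws of $c_n^\frown$ under Lebesgue measure converge to that of $c^\frown$. These functions are monotone, so $c_n^\frown\to c^\frown$ a.e.\ and boundedly on compact subsets of $(0,1)$. The same holds for $c_n^\smile$. As $2\varrho-2>-1$, the bound \eqref{eq:dom} controls the two endpoints. By Fatou's lemma $c^\smile,c^\frown\in L^2$, and \eqref{eq:L2} follows.

Let $\eps_n:=a_n/n$ and $\bullet\in\{\smile,\frown\}$. Then $L_n^\bullet=n\int_0^1f(\mu_n+\eps_nc_n^\bullet(t))\dd t$. In case (a) we rewrite this as
\[
\frac{L_n^\bullet-n}{h(n,a_n)}=\int_0^1\phi_{\eps_n}\big(n\mu_n/a_n+c_n^\bullet(t)\big)\dd t .
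\]
The function $\phi_\eps(x)$ is jointly continuous on $[0,\infty]\times\R$ and at most $1+x^2$. So the claim follows from \eqref{eq:L2}.

In case (b), use the elementary inequality $|f'(\mu+\delta)-f'(\mu)|\le2|f'(\mu)|\,|\delta/\mu|$ together with $\int_0^1c_n^\bullet\dd t=X_n(1)$. This gives
\[
\left|\frac{L_n^\bullet-nf(\mu_n)}{a_nf'(\mu_n)}-X_n(1)\right|\le\frac{\eps_n}{|\mu_n|}\int_0^1c_n^\bullet(t)^2\dd t,
\]
and the right-hand side tends to zero in probability by \eqref{eq:L2}.\qed

\begin{thebibliography}{99}

\bibitem{APRU} J.~Abramson, J.~Pitman, N.~Ross and G.~Uribe Bravo, Convex minorants of random walks and L\'evy processes, \emph{Electron. Commun. Probab.} 16 (2011), 423--434.

\bibitem{AKMV} G.~Alsmeyer, Z.~Kabluchko, A.~Marynych and V.~Vysotsky, How long is the convex minorant of a one-dimensional random walk?, arXiv:1909.12322.

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e, \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}, European Mathematical Society, 2003.

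\bibitem{BGM} D.~Bang, J.~Gonz\'alez C\'azares and A.~Mijatovi\'c, Asymptotic shape of the concave majorant of a L\'evy process, arXiv:2106.09066.

\bibitem{Doob} J.~L.~Doob, Heuristic approach to the Kolmogorov--Smirnov theorems, \emph{Ann. Math. Statist.} 20 (1949), 393--403.

\bibitem{GP} P.~Groeneboom and R.~Pyke, Asymptotic normality of statistics based on the convex minorants of empirical distribution functions, \emph{Ann. Probab.} 11 (1983), 328--345.

\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{LP} M.~T.~Lacey and W.~Philipp, A note on the almost sure central limit theorem, \emph{Statist. Probab. Lett.} 9 (1990), 201--205.

\bibitem{MW} J.~McRedmond and A.~R.~Wade, The convex hull of a planar random walk: perimeter, diameter, and shape, \emph{Electron. J. Probab.} 23 (2018), no.~131, 1--24.

\bibitem{WX} A.~R.~Wade and C.~Xu, Convex hulls of planar random walks with drift, \emph{Proc. Amer. Math. Soc.} 143 (2015), 433--445.

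\bibitem{YD} B.~Ycart and R.~Drouilhet, Computing wedge probabilities, arXiv:1612.05764.

\end{thebibliography}

\end{document}
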